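\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\into}{\longrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\newcommand{\Span}{\overline{\spn}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{exs}[thrm]{Examples}
\numberwithin{equation}{section}

\title[The $K$-theory spectral sequence of a higher rank graph]
{On the $K$-theory Spectral Sequence of a Higher Rank Graph $C^*$-Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a row-finite $k$-graph $\Lambda$ with no sources, D.~G.~Evans obtained a
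spectral sequence converging to $K_*(C^*(\Lambda))$ whose second page is the
homology of a complex built from the vertex matrices. We give an elementary
proof of this theorem. The complex itself appears as the first page: it
consists of the $K_0$-groups of the intersections of $k$ ideals in a Toeplitz
extension of $C^*(\Lambda)$. Beyond basic $K$-theory, the proof rests on two
explicit homotopies, a rotation and a translation. It uses no crossed products,
$KK$-theory, AF-algebra computations or group homology.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{RS01} Robertson and Steger expressed the $K$-groups of their rank two
Cuntz-Krieger algebras as the homology of a short complex of integer matrices.
Those algebras are among the $C^*$-algebras $C^*(\Lambda)$ that Kumjian and Pask
attached to higher rank graphs \cite{KP00}. Evans then treated every row-finite
$k$-graph with no sources. He wrote down a complex $\DD$ in terms of the vertex
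matrices $M_1,\dots,M_k$, and proved that its homology is the second page of a
spectral sequence converging to $K_*(C^*(\Lambda))$ \cite[Theorem 3.15]{E08}.

Evans' proof has six steps. The algebra $B$ of a skew-product graph is shown to
be AF. The algebra $C^*(\Lambda)$ is shown to be stably isomorphic to
$B\rtimes\Z^k$. Kasparov's spectral sequence \cite[6.10]{K88} is applied,
together with the Baum-Connes conjecture for $\Z^k$. The $\Z^k$-module $K_0(B)$
is computed as a direct limit. A Koszul resolution presents $H_*(\Z^k,K_0(B))$
as a direct limit of copies of $H_*(\DD)$. Lastly, the maps in this limit are
shown to be identities. The later treatments in \cite{KPS08,FKPS19,BG21} also go
through Kasparov's spectral sequence. That sequence can be derived from Connes'
Thom isomorphism and the skeleta of a mapping torus (see \cite{B15}), but this
leaves the other five steps in place.

The proof given here takes none of these steps. We tensor the generators of
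$C^*(\Lambda)$ with $k$ unilateral shifts, and obtain an algebra $T$ with ideals
$I_1,\dots,I_k$ such that $T/(I_1+\dots+I_k)\cong C^*(\Lambda)$. A rotation
shows that every intersection of these ideals has $K_0=\Z\Lambda^0$ and $K_1=0$.
The Cuntz-Krieger relation says that dropping $I_i$ from an intersection induces
$1-M_i^t$. So the Mayer-Vietoris spectral sequence of the ideals has first page
$\DD$, and no limit has to be taken.

The ingredients have a history, and our contribution is to combine them into a
direct proof of Evans' theorem. Tensoring with a shift is the device of Pimsner
and Voiculescu \cite{PV80}. Lemma \ref{L:rotation} is a concrete form of a
theorem of Pimsner \cite[Theorem 4.4]{P97}, and we prove it with the homotopy
that Cuntz used for Bott periodicity \cite{C84}. The algebra $T$ is a model of
the Toeplitz algebra of $\Lambda$ \cite{RaS05}. Its $K$-groups were found by
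Burgstaller, and by Fletcher \cite{F17} (see there for Burgstaller's result),
whose induction on the colours we follow in Lemma \ref{L:T_R}. The concrete
model lets us do without the uniqueness theorem used in \cite{F17}. Lemma
\ref{L:MV} is a variant, for quotients, of Naarmann's Mayer-Vietoris spectral
sequence \cite[Theorem 4.6.1]{N18}. Closest in spirit are the independent
resolutions of Li and Norling \cite{LN16} and of Li and Miller \cite{LM26}. The
latter authors include higher rank graphs among their examples, and their
$K$-theoretic results use the Baum-Connes conjecture. We assume none of the
results named in this paragraph.

In \S\ref{S:Prelim} we fix notation and state the general facts that we quote.
In \S\ref{S:K-theory} we prove four lemmas, deduce Evans' theorem (Theorem
\ref{T:Main}), and read off the case $k=2$. The short \S\ref{S:unital} and
\S\ref{S:examples} recover his results on the rank of the $K$-groups and the
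class of the unit, and give two examples.

\section{Preliminaries}\label{S:Prelim}

Fix $k\ge1$. We write $e_1,\dots,e_k$ for the generators of $\N^k$ and $m\vee n$
for the coordinatewise maximum. For $S\subseteq\{1,\dots,k\}$, the complement of
$S$ is $S^c$, and $\N^S$ is the submonoid generated by $\{e_i\;|\;i\in S\}$. All
$C^*$-algebras are separable, ideals are closed and two-sided, and tensor
products are spatial. A product $XY$ of subspaces of a $C^*$-algebra means the
closed linear span of the products $xy$.

\begin{defn}[{\cite[Definitions 1.1, 1.4, 1.5]{KP00}}]
A {\bf $k$-graph} is a countable category $\Lambda$ with a functor
$d:\Lambda\into\N^k$ such that, whenever $d(\lambda)=m+n$, there is exactly one
factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Put
$\Lambda^n:=d^{-1}(n)$. The objects are identified with $\Lambda^0$, the range
and source maps are $r$ and $s$, and $\Lambda^n(v):=\Lambda^n\cap r^{-1}(v)$.
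Throughout, $\Lambda$ is {\bf row-finite with no sources}, meaning that each
$\Lambda^n(v)$ is finite and non-empty. Then $C^*(\Lambda)$ is the universal
$C^*$-algebra on partial isometries $s_\lambda$ ($\lambda\in\Lambda$) such that
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item the $s_v$ ($v\in\Lambda^0$) are pairwise orthogonal projections;
\item $s_\lambda s_\mu=s_{\lambda\mu}$ if $s(\lambda)=r(\mu)$;
\item $s_\lambda^*s_\lambda=s_{s(\lambda)}$;
\item $s_v=\sum_{\lambda\in\Lambda^n(v)}s_\lambda s_\lambda^*$ for
$v\in\Lambda^0$ and $n\in\N^k$.
\end{enumerate}
\end{defn}

Each $s_v$ is non-zero, as the representation on infinite paths shows
\cite[Proposition 2.11]{KP00}. The relations give
$s_\lambda^*s_\mu=\delta_{\lambda,\mu}s_{s(\lambda)}$ when $d(\lambda)=d(\mu)$.
Inserting (iv) on both sides of $s_\mu^*s_\nu$ therefore gives
\begin{equation}\label{E:product}
s_\mu^*s_\nu=\sum s_\alpha s_\beta^*,
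\end{equation}
a finite sum over the pairs with $\mu\alpha=\nu\beta\in\Lambda^{d(\mu)\vee d(\nu)}$.

\begin{defn}[{cf. \cite[\S3]{E08}}]\label{D:complex}
Let $\Z\Lambda^0$ be the free abelian group with basis
$\{\delta_v\;|\;v\in\Lambda^0\}$. The {\bf vertex matrices} are given by
$M_i(v,u):=|\{\alpha\in\Lambda^{e_i}(v)\;|\;s(\alpha)=u\}|$, so that
\[
M_i^t\delta_v=\sum_{\alpha\in\Lambda^{e_i}(v)}\delta_{s(\alpha)}.
\]
The complex $\DD$ has $\DD_p:=\bigoplus_{|S|=p}\Z\Lambda^0$, where $S$ runs over
subsets of $\{1,\dots,k\}$. For $S=\{i_1<\dots<i_p\}$, the differential
$\partial_p$ maps the summand $S$ to the summand $S\setminus\{i_j\}$ by
$(-1)^{j+1}(1-M_{i_j}^t)$. Its other components are zero.
\end{defn}

Let $V$ be the unilateral shift on $\ell^2(\N)$ and let $\TT:=C^*(V)$. Put
$P:=1-VV^*$, and let $P_{mn}:=V^mPV^{*n}$ be the usual matrix units. By Coburn's
theorem \cite{Co67}, for any isometry $W$ in a unital $C^*$-algebra there is a
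unital $*$-homomorphism on $\TT$ with $V\mapsto W$.

We regard $K$-theory as $\Z$-graded and $2$-periodic, and call a
$*$-homomorphism a {\bf $K$-equivalence} if it induces an isomorphism on $K_*$.
Besides homotopy invariance, additivity and the long exact sequence, we use four
standard facts.

\begin{enumerate}\renewcommand{\labelenumi}{(K\arabic{enumi})}
\item \emph{Suspension.} The boundary map of the cone extension
\[
0\into C_0((0,1),A)\into C_0([0,1),A)\into A\into0
\]
is a natural isomorphism $\sigma:K_n(A)\into K_{n-1}(C_0((0,1),A))$. A
permutation of the coordinates acts on $K_*(C_0((0,1)^m,A))$ by its sign.

\item \emph{Corners.} If $Q$ is a projection that multiplies $A$ into itself,
then the inclusion of $QAQ$ in the ideal $AQA$ is a $K$-equivalence
\cite[Proposition 1.2]{Pa81}.

\item \emph{Differences} (cf. \cite{C83}). Suppose that $*$-homomorphisms
$\phi,\psi:A\into G$ agree modulo an ideal $J$ of $G$. The algebra
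$\{(g,h)\in G\oplus G\;|\;g-h\in J\}$ is a split extension of $G$ by
$J\oplus0$, so $(\phi,\psi)_*-(\psi,\psi)_*$ defines a homomorphism
$[\phi,\psi]:K_*(A)\into K_*(J)$. By construction it is natural in $A$ and in
$(G,J)$, and invariant under homotopies of such pairs. It equals $j_*$ if
$\phi=\psi+j$ for a $*$-homomorphism $j:A\into J$ orthogonal to $\psi$.

\item \emph{Filtrations.} Given ideals
$0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_k=C$, the long exact sequences
of the pairs $F_{p-1}\subseteq F_p$ form an exact couple. Its spectral sequence
has $E^1_{p,q}=K_{p+q}(F_p/F_{p-1})$, and $d^1$ is the boundary map for the
ideal $F_{p-1}/F_{p-2}$ of $F_p/F_{p-2}$. It converges to $K_*(C)$: the groups
$E^\infty_{p,n-p}$ are the successive quotients of the filtration of $K_n(C)$ by
the images of the $K_n(F_p)$ \cite[Theorem 2.1]{S81}.
\end{enumerate}

\section{The $K$-groups of $C^*(\Lambda)$}\label{S:K-theory}

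We start with the rotation. It says that adjoining generators tensored with a
shift does not change $K$-theory.

\begin{lemma}[{cf. \cite[Theorem 4.4]{P97} and \cite{C84}}]\label{L:rotation}
Let $B$ be a $C^*$-subalgebra and $X$ a closed subspace of a $C^*$-algebra $A$,
with $BX=XB=X$ and $X^*X\subseteq B$. Let $T\subseteq A\otimes\TT$ be the
$C^*$-algebra generated by $B\otimes1$ and $X\otimes V$. Then
$\iota:B\into T:b\mapsto b\otimes1$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
Identify $A$ with $A\otimes1$ and put $X^0:=B$. Note that $BT=TB=T$. For $Y=B$
and for $Y=T$, let
\[
J_Y:=\Span\bigcup_{m,n\ge0}X^m\,Y\,(X^n)^*\otimes P_{mn}
\subseteq A\otimes\TT\otimes\TT .
\]
This is a $C^*$-algebra because $(X^n)^*X^n\subseteq B$. Its corner by
$1\otimes1\otimes P$ is $Y\otimes P$, which generates it as an ideal. By (K2),
the map $j_Y:Y\into J_Y:y\mapsto y\otimes P$ is a $K$-equivalence.

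For $0\le\theta\le\pi/2$ let
\[
W_\theta:=\cos\theta\,(V\otimes P)+\sin\theta\,(1\otimes VP)+1\otimes V(1-P)
\in\TT\otimes\TT .
\]
The three terms have orthogonal ranges, so $W_\theta$ is an isometry. Tensor
the homomorphism $V\mapsto W_\theta$ with $\id_A$ and restrict to $T$. This
gives a homotopy of $*$-homomorphisms $\phi_\theta:T\into A\otimes\TT\otimes\TT$
with $\phi_\theta(b)=b\otimes1\otimes1$ and
$\phi_\theta(x\otimes V)=x\otimes W_\theta$. Put $\phi:=\phi_{\pi/2}$, so that
$\phi(x\otimes V)=x\otimes1\otimes V$, and let $\psi$ be $\phi$ conjugated by
the isometry $1\otimes1\otimes V$. Thus
\[
\psi(b)=b\otimes1\otimes(1-P),\qquad
\psi(x\otimes V)=x\otimes1\otimes V(1-P).
\]

Since $X^*X^m\subseteq X^{m-1}$ for $m\ge1$ and $V^*P_{0n}=0$, the algebra
$\phi(T)$ multiplies $J_Y$ into itself. So $J_Y$ is an ideal of the
$C^*$-algebra $G_Y:=\phi(T)+J_Y$. On generators we have
\begin{align*}
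(\phi-\psi)(b)&=b\otimes1\otimes P\in J_B,\\
(\phi-\psi)(x\otimes V)&=x\otimes1\otimes P_{10}\in J_B,\\
(\phi_\theta-\phi)(x\otimes V)&=\cos\theta\;x\otimes V\otimes P
+(\sin\theta-1)\;x\otimes1\otimes P_{10}\in J_T .
\end{align*}
Hence $\psi$ maps into $G_B$ and agrees with $\phi$ modulo $J_B$, while
$\phi_\theta$ maps into $G_T$ and agrees with $\phi$ modulo $J_T$.

Let $\beta:=[\phi,\psi]:K_*(T)\into K_*(J_B)$, and let $\kappa:J_B\into J_T$ be
the inclusion. The maps $j_Y$ are orthogonal to $\psi$, and comparing on
generators gives $\phi\iota=\psi\iota+j_B$ and $\phi_0=\psi+j_T$. So (K3) yields
\[
\beta\,\iota_*=(j_B)_*,\qquad
\kappa_*\beta=[\phi_{\pi/2},\psi]=[\phi_0,\psi]=(j_T)_* .
\]
The first equation shows that $\iota_*$ is injective. The second shows that
$\kappa_*$ is surjective, and then so is $\iota_*$, because
$\kappa j_B=j_T\iota$.
\end{proof}

Next we introduce the extension of $C^*(\Lambda)$ and its ideals.

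\begin{defn}\label{D:T}
Let $V_i\in\TT^{\otimes k}$ be the shift in the $i$th factor, and for $n\in\N^k$
write $V^n:=V_1^{n_1}\cdots V_k^{n_k}$. In $C^*(\Lambda)\otimes\TT^{\otimes k}$
and its multiplier algebra put
\[
t_\lambda:=s_\lambda\otimes V^{d(\lambda)},\qquad
Q_i:=1\otimes(1-V_iV_i^*),\qquad Q_S:=\prod_{i\in S}Q_i .
\]
For $R\subseteq\{1,\dots,k\}$ let $T_R:=C^*(t_\lambda\;|\;d(\lambda)\in\N^R)$.
Finally, let $T:=T_{\{1,\dots,k\}}$, $I_S:=TQ_ST$ and $I_i:=I_{\{i\}}$.
\end{defn}

The $t_\lambda$ satisfy (i)--(iii). They also satisfy \eqref{E:product}, because
$(V^m)^*V^n=V^{(m\vee n)-m}(V^{(m\vee n)-n})^*$. Hence $T$ is the closed span of
the $t_\lambda t_\mu^*$. Relation (iv) for the $s_\lambda$ gives
\begin{equation}\label{E:gap}
t_vQ_i=t_v-\sum_{\alpha\in\Lambda^{e_i}(v)}t_\alpha t_\alpha^* .
\end{equation}
In particular each $Q_S$ multiplies $T$ into itself, so $I_S$ is an ideal of
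$T$. Since $PV=0$, we also have
\begin{equation}\label{E:commute}
Q_St_\lambda=\begin{cases}t_\lambda Q_S&\text{if }d(\lambda)\in\N^{S^c},\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}[{cf. \cite{F17}}]\label{L:T_R}
For every $R$ we have $K_1(T_R)=0$, and $\delta_v\mapsto[t_v]$ is an isomorphism
$\Z\Lambda^0\into K_0(T_R)$.
\end{lemma}

\begin{proof}
This holds for $T_\emptyset\cong c_0(\Lambda^0)$, so it is enough to show that
the inclusion $T_R\subseteq T_{R\cup\{i\}}$ is a $K$-equivalence for $i\notin R$.
Let $A$ be the tensor product of $C^*(\Lambda)$ with the copies of $\TT$ indexed
by $R$. In $A$ take $B:=T_R$ and
$X:=\Span\{s_\alpha b\;|\;\alpha\in\Lambda^{e_i},\,b\in B\}$, where $s_\alpha$
stands for $s_\alpha\otimes1$.

Clearly $XB=X$, and $X^*X\subseteq B$ because
$s_\alpha^*s_{\alpha'}=\delta_{\alpha,\alpha'}t_{s(\alpha)}$ for
$\alpha,\alpha'\in\Lambda^{e_i}$. Let $d(\lambda)\in\N^R$. By the factorisation
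property, $t_\lambda s_\alpha$ is zero or of the form $s_{\alpha'}t_{\lambda'}$,
and by \eqref{E:product}, $t_\lambda^*s_\alpha$ is a sum of terms
$s_{\alpha'}t_{\lambda'}^*$. In both cases $d(\alpha')=e_i$ and
$d(\lambda')=d(\lambda)$. So $BX\subseteq X$, with equality because
$t_{r(\alpha)}s_\alpha=s_\alpha$. Using the $i$th copy of $\TT$, the sets
$B\otimes1$ and $X\otimes V$ generate $T_{R\cup\{i\}}$. Lemma \ref{L:rotation}
now applies.
\end{proof}

\begin{lemma}\label{L:ideals}
The ideals $I_S$ have the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $I_S=\bigcap_{i\in S}I_i$, and $I_\emptyset=T$.
\item $K_1(I_S)=0$, and $\delta_v\mapsto[t_vQ_S]$ is an isomorphism
$\Z\Lambda^0\into K_0(I_S)$.
\item Under these isomorphisms, for $i\in S$ the inclusion
$I_S\subseteq I_{S\setminus\{i\}}$ induces $1-M_i^t$.
\item $t_\lambda\mapsto s_\lambda$ induces an isomorphism
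$T/(I_1+\dots+I_k)\cong C^*(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{E:commute}, $Q_St_\lambda t_\mu^*Q_{S'}$ is either zero or
$t_\lambda Q_{S\cup S'}t_\mu^*$. So
$I_S\cap I_{S'}=I_SI_{S'}\subseteq I_{S\cup S'}$, and the reverse inclusion is
clear.

(b) By \eqref{E:commute}, $Q_STQ_S=T_{S^c}Q_S$. This corner is a copy of
$T_{S^c}$, since $Q_S$ is a non-zero projection in the tensor factors that
$T_{S^c}$ does not involve. Apply (K2) and Lemma \ref{L:T_R}.

(c) Put $S':=S\setminus\{i\}$ and $w_\alpha:=t_\alpha Q_{S'}\in I_{S'}$ for
$\alpha\in\Lambda^{e_i}(v)$. Multiplying \eqref{E:gap} by $Q_{S'}$ gives
$t_vQ_{S'}=t_vQ_S+\sum_\alpha w_\alpha w_\alpha^*$, an orthogonal sum of
projections. As $w_\alpha^*w_\alpha=t_{s(\alpha)}Q_{S'}$, we get
$[t_vQ_S]=[t_vQ_{S'}]-\sum_\alpha[t_{s(\alpha)}Q_{S'}]$ in $K_0(I_{S'})$.

(d) By \eqref{E:gap}, the images of the $t_\lambda$ in the quotient satisfy (iv)
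for $n=e_1,\dots,e_k$, and hence for all $n$ by the factorisation property. So
$s_\lambda\mapsto t_\lambda$ defines a $*$-homomorphism from $C^*(\Lambda)$ to
the quotient. Let $\chi$ be the character of $\TT^{\otimes k}$ with
$\chi(V_i)=1$ for all $i$. Then $\id\otimes\chi$ annihilates each $I_i$ and
sends $t_\lambda$ to $s_\lambda$, so it induces the inverse.
\end{proof}

It remains to pass from the intersections of the ideals to the quotient by their
sum. This can be done in any $C^*$-algebra.

\begin{lemma}[{cf. \cite[Theorem 4.6.1]{N18}}]\label{L:MV}
Let $I_1,\dots,I_k$ be ideals of a $C^*$-algebra $A$, with sum $I$. Put
$I_S:=\bigcap_{i\in S}I_i$ and $I_\emptyset:=A$. There is a spectral sequence
converging to $K_*(A/I)$ with
\[
E^1_{p,q}\cong\bigoplus_{|S|=p}K_q(I_S).
\]
For $S=\{i_1<\dots<i_p\}$, the differential $d^1$ maps the summand $S$ to the
summand $S\setminus\{i_j\}$ by $(-1)^{j+1}$ times the map induced by inclusion,
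and its other components are zero. The edge map
$K_q(A)=E^1_{0,q}\into K_q(A/I)$ is induced by the quotient map.
\end{lemma}

\begin{proof}
For $x\in[0,1)^k$ let $Z(x):=\{i\;|\;x_i=0\}$, and put
\[
C:=\{f\in C_0([0,1)^k,A)\;|\;f(x)\in I_{Z(x)}\text{ for all }x\}.
\]
For an ideal $L$ of $A$, let $C_L$ be the ideal of $L$-valued functions in $C$.
An approximate unit for $L$ shows that $C_L=LC$, so $C_{L+L'}=C_L+C_{L'}$.
Reduction modulo $I$ gives an exact sequence
\[
0\into C_I\into C\into C_0((0,1)^k,A/I)\into0 .
\]

We first show that $K_*(C_I)=0$. Let $L_i:=I_1+\dots+I_i$ and $L_0:=0$. Extend
functions by zero to $[0,\infty)^k$ and consider the translations
$f\mapsto f(\,\cdot+\tau e_i)$ for $0\le\tau\le1$. They preserve $C_{I_i}$,
since the boundary condition at $x_i=0$ is automatic for $I_i$-valued functions.
They also preserve $C_{I_i}\cap C_{L_{i-1}}$, and they join the identity to
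zero. Hence
\[
C_{L_i}/C_{L_{i-1}}\cong C_{I_i}/(C_{I_i}\cap C_{L_{i-1}})
\]
is contractible, and $K_*(C_I)=0$ by induction on $i$. With (K1), this gives
$K_{n-k}(C)\cong K_n(A/I)$.

Now filter $C$ by the ideals
$F_p:=\{f\in C\;|\;f(x)=0\text{ whenever }|Z(x)|>p\}$. Let
$U_S:=\{x\;|\;Z(x)=S\}\cong(0,1)^{S^c}$, and let $C^S$ be the algebra of
$I_S$-valued $C_0$-functions on the open set $\{x\;|\;Z(x)\subseteq S\}$. Then
$C^S\subseteq F_{|S|}$. Restriction to the faces $U_S$ gives an isomorphism
\[
F_p/F_{p-1}\cong\bigoplus_{|S|=p}C_0(U_S,I_S),
\]
under which $C^S$ maps onto the summand $S$. Apply (K4), with the index $q$
shifted by $k$. We obtain a spectral sequence converging to $K_*(A/I)$ with
\[
E^1_{p,q}=K_{p+q-k}(F_p/F_{p-1})\cong\bigoplus_{|S|=p}K_q(I_S).
\]
The last isomorphism comes from $\sigma^{k-p}$, with the coordinates in $S^c$
listed in increasing order and the outermost suspension listed first. The
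assertion about the edge map holds because $F_0=C_0((0,1)^k,A)$.

By naturality, $d^1$ can be computed on the summand $S$ inside $C^S$. Functions
in $C^S$ vanish on $U_{S'}$ unless $S'\subseteq S$, so only the components with
$S'=S\setminus\{i_j\}$ can be non-zero. Such a component is the boundary map of
\[
0\into C_0(U_{S'},I_S)\into C_0(U_{S'}\cup U_S,I_S)\into C_0(U_S,I_S)\into0,
\]
followed by the map induced by $I_S\subseteq I_{S'}$. This is the cone extension
in the variable $x_{i_j}$, so its boundary map is $\sigma$. To put the new
coordinate in its place we move it past the $i_j-j$ smaller elements of $S^c$,
which contributes the sign $(-1)^{i_j-j}$ by (K1). Finally, multiply the
identification of each summand $S$ by $\prod_{i\in S}(-1)^{i-1}$. The sign then
becomes $(-1)^{i_j-j}(-1)^{i_j-1}=(-1)^{j+1}$.
\end{proof}

Evans' theorem follows at once, with the first page and the edge map included.

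\begin{thrm}[{cf. \cite[Theorem 3.15]{E08}}]\label{T:Main}
For every row-finite $k$-graph $\Lambda$ with no sources there is a spectral
sequence $\{(E^r,d^r)\}_{r\ge1}$ converging to $K_*(C^*(\Lambda))$ such that
$(E^1_{*,q},d^1)\cong\DD$ for even $q$ and $E^1_{*,q}=0$ for odd $q$. In
particular,
\[
E^2_{p,q}\cong\begin{cases}H_p(\DD)&\text{if $0\le p\le k$ and $q$ is even,}\\
0&\text{otherwise,}\end{cases}
\]
and $E^\infty_{p,q}\cong E^{k+1}_{p,q}$. The edge map
$\DD_0\into K_0(C^*(\Lambda))$ sends $\delta_v$ to $[s_v]$.
\end{thrm}

\begin{proof}
Apply Lemma \ref{L:MV} to the ideals $I_1,\dots,I_k$ of $T$. Parts (a)--(c) of
Lemma \ref{L:ideals} identify the first page, and part (d) identifies the limit
and the edge map. Only the columns $0\le p\le k$ can be non-zero, and $d^r$
lowers $p$ by $r$, so $d^r=0$ for $r>k$.
\end{proof}

For $k=2$ we recover the explicit formulae of \cite{E08}.

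\begin{prop}\label{P:k=2}
Let $k=2$, so that $\partial_1=(1-M_1^t,\,1-M_2^t)$ and
$\partial_2=\binom{M_2^t-1}{1-M_1^t}$. Then
\[
K_0(C^*(\Lambda))\cong\coker\partial_1\oplus\ker\partial_2,\qquad
K_1(C^*(\Lambda))\cong\ker\partial_1/\im\partial_2,
\]
and $[s_v]$ corresponds to $(\delta_v+\im\partial_1)\oplus0$.
\end{prop}

\begin{proof}
The differential $d^2$ changes the parity of $q$, so it vanishes and
$E^\infty=E^2$. Thus $K_1(C^*(\Lambda))\cong H_1(\DD)$, and there is an exact
sequence
\[
0\into H_0(\DD)\into K_0(C^*(\Lambda))\into H_2(\DD)\into0
\]
whose first map is induced by the edge map. It splits because
$H_2(\DD)\subseteq\Z\Lambda^0$ is free.
\end{proof}

\begin{rem}
Theorem \ref{T:Main} contains the whole statement of \cite[Theorem 3.15]{E08}.
Neither theorem describes the differentials $d^r$ for $r\ge3$, and we have not
compared ours with those of Kasparov's spectral sequence.
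\end{rem}

\section{The $K$-groups of $C^*(\Lambda)$ in the unital case}\label{S:unital}

When $\Lambda^0$ is finite the first page is already finitely generated, which
shortens the rank count of \cite[\S4]{E08}.

\begin{prop}
If $\Lambda^0$ is finite, then $K_0(C^*(\Lambda))$ and $K_1(C^*(\Lambda))$ are
finitely generated and have the same torsion-free rank. The class of the unit is
the image of $\sum_v\delta_v$ under the edge map.
\end{prop}

\begin{proof}
Use the filtration from the proof of Lemma \ref{L:MV}. The $K$-theory of
$F_p/F_{p-1}$ is free of rank $\binom{k}{p}|\Lambda^0|$ and is concentrated in
degree $p-k$ modulo $2$. By the six-term sequence, finite generation passes to
extensions, and $\operatorname{rank}K_0-\operatorname{rank}K_1$ is additive over
them. For $C$, and hence for $C^*(\Lambda)$, this difference is therefore
$\pm|\Lambda^0|\sum_p(-1)^p\binom{k}{p}=0$. The last assertion holds because
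$1=\sum_vs_v$.
\end{proof}

\section{Examples}\label{S:examples}

\begin{exs}${}$
\begin{enumerate}
\item For $k=1$ the algebra $C$ is the mapping cone of $I_1\subseteq T$. The
spectral sequence reduces to the six-term sequence of the Toeplitz extension,
and gives the familiar groups $K_0\cong\coker(1-M_1^t)$ and
$K_1\cong\ker(1-M_1^t)$.

\item Let $\Lambda$ have one vertex and $n_i$ edges of degree $e_i$, and suppose
that $g:=\gcd(n_1-1,\dots,n_k-1)$ is non-zero. Then $\DD$ is the Koszul complex
of the integers $1-n_i$. A change of basis of $\Z^k$ replaces them by
$g,0,\dots,0$, so $H_p(\DD)$ is a sum of $\binom{k-1}{p}$ copies of $\Z/g\Z$.
For $k=2$ both $K$-groups are $\Z/g\Z$, as in \cite{E08}. For $g=1$ and any $k$
both vanish, as in \cite{FKPS19}.
\end{enumerate}
\end{exs}

\end{document}
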